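\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathscr O}
\newcommand{\X}{\mathscr X}
\newcommand{\LL}{\mathscr L}
\newcommand{\KK}{\mathscr K}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\mm}{\mathtt m}
\newcommand{\Nm}{\operatorname{\mathtt N}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
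\newcommand{\card}{\operatorname{Card}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ib}[1]{\llbracket #1\rrbracket}

\title{A sharp error term for the equidistribution of\\
divergent diagonal orbits in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $v$ be a place of a global function field $K$. Dang, Paulin and
Sayous proved that the divergent diagonal orbits with denominator $s$
equidistribute in the space of unimodular lattices of $K_v^{\,n}$,
provided that the affine ring of $v$ is principal and that $n$ divides
$v(s)$. We remove both assumptions and give a complete asymptotic
expansion: the mean integral of a test function over these orbits is a
polynomial in $\log|s|$, up to an error $O(|s|^{-1/2+\epsilon})$. We
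prove that the exponent $1/2$ is optimal for all $K$, $v$ and $n\geq2$.
\end{abstract}

\section{Introduction}

By a theorem of Margulis \cite[Appendix]{TW}, the divergent orbits of
the diagonal group in the space of real unimodular lattices come from
rational lattices. David and Shapira \cite{DS1,DS2} proved by entropy
methods that a natural family of them, indexed by a denominator,
equidistributes. Dang, Paulin and Sayous \cite{DPS} carried this result
over to function fields, under a class number one hypothesis. They
suggested that this hypothesis might be superfluous, and left open the
problem of finding an error term. This paper settles both questions,
with the best possible exponent.

We mostly keep the notation of \cite{DPS}. Let $K$ be a global function
field with field of constants $\FF_q$. Let $v$ be a place of $K$, with
completion $K_v$, valuation ring $\OO_v$, uniformiser $\pi_v$, residue
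field of order $q_v$ and absolute value $|\cdot|=q_v^{-v(\cdot)}$. The
elements of $K$ that are regular away from $v$ form a Dedekind ring
$R_v$. For $n\geq 2$, let $G_1=\{g\in\GL_n(K_v):|\det g|=1\}$. The
quotient $\X_1=G_1/\GL_n(R_v)$ is the space of unimodular free
$R_v$-lattices in $K_v^{\,n}$, and $\mm$ denotes its invariant
probability measure. A \emph{test function} is a locally constant
function $\X_1\to\CC$ with compact support.

Let $A_1$ be the diagonal subgroup of $G_1$, with the Haar measure for
which $A_1(\OO_v)=A_1\cap\GL_n(\OO_v)$ has mass $1$. For $x\in\X_1$, let
$\overline\mu_x$ be the image of this measure by $a\mapsto ax$. For
$\bt\in K_v^{\,n-1}$, let
$\fu_\bt=\big(\begin{smallmatrix}1&0\\ \bt&I_{n-1}\end{smallmatrix}\big)$.
Given nonzero elements $s_2,\dots,s_n$ of $R_v$, we write
$\bs=(s_2,\dots,s_n)$ and
\[
\Lambda_\bs=\Big\{\Big(\frac{r_2}{s_2},\dots,\frac{r_n}{s_n}\Big):
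r_i\in(R_v/s_iR_v)^\times\Big\},\qquad
\mu_\bs=\frac1{\card\Lambda_\bs}\sum_{\bt\in\Lambda_\bs}
\overline\mu_{\fu_\bt R_v^{\,n}}\,.
\]
The measure $\mu_\bs$ is infinite, locally finite, and carried by
finitely many divergent orbits. Let $\mu_s=\mu_{(s,\dots,s)}$. The
equidistribution theorem \cite[Theo.~1.2]{DPS} says that if $R_v$ is
principal, and if $|s|\to+\infty$ within $q_v^{\,n\ZZ}$, then
\begin{equation}\label{eq:DPS}
\frac{(n-1)!}{(\log_{q_v}|s|)^{n-1}}\;\mu_s
\;\overset{*}{\rightharpoonup}\;\mm\,.
\end{equation}
Our main result holds for all $K$, $v$ and $n\geq2$.

\begin{theo}\label{theo:main}
For every test function $f$, there exists a unique polynomial
$P_f\in\CC[T]$ such that, for every $\epsilon>0$ and every nonzero
$s\in R_v$,
\[
\mu_s(f)=P_f(\log_{q_v}|s|)+O_{f,\epsilon}\big(|s|^{-\frac12+\epsilon}\big)\,.
\]
Its degree is at most $n-1$, and its coefficient of $T^{n-1}$ is
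$\mm(f)/(n-1)!$.
\end{theo}

The polynomial $P_f$ is given by Equation \eqref{eq:Pf}. In particular,
\eqref{eq:DPS} holds without any assumption on $R_v$ or on $v(s)$, with
an error $O_f(1/\log|s|)$ on test functions. Our second result says that
neither this rate nor the exponent $1/2$ can be improved.

\begin{theo}\label{theo:sharp}
\begin{enumerate}
\item[(1)] There exists a test function $f$ such that the coefficient of
$T^{n-2}$ in $P_f$ is nonzero.
\item[(2)] There exists a test function $f$ such that, for every map
$P:\NN\to\CC$,
\[
\limsup_{|s|\to+\infty}\;|s|^{\frac12}\,
\big|\mu_s(f)-P(\log_{q_v}|s|)\big|>0\,.
\]
\end{enumerate}
\end{theo}

Denominators $s_2\mid\dots\mid s_n$ that are not all equal are considered
in \cite[\S8]{DPS}. With $\sigma_i=\log_{q_v}|s_i|$, it is assumed there
that $R_v$ is principal, that $n\mid\sigma_n$ and that
$\sigma_n-\sigma_2=O(\sigma_n/\log\sigma_n)$. We find the exact range in
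which the normalisation of \eqref{eq:DPS} remains valid.

\begin{theo}\label{theo:types}
For every test function $f$ and every $\bs$ with $s_2\mid\dots\mid s_n$
and $\sigma_n\geq1$,
\[
\frac{(n-1)!}{\sigma_n^{\,n-1}}\;\mu_\bs(f)=\mm(f)+
O_f\Big(\frac{1+\sigma_n-\sigma_2}{\sigma_n}\Big)\,.
\]
Along a sequence with $\sigma_n\to+\infty$, the measures on the left
weak-star converge to $\mm$ if and only if $\sigma_2/\sigma_n\to1$.
\end{theo}

For unequal denominators we thus obtain only the leading term, and
divergent orbits of other types are not treated here.

The closest effective results concern the field of rational numbers.
When $n=2$, divergent orbits code finite continued fractions, and Theorem
\ref{theo:main} is a counterpart of Porter's two-term formula \cite{Por}
for their mean length, which refines Heilbronn's \cite{Hei}. Illarionov
\cite{Ill} extended Heilbronn's theorem to higher dimensions. For $n=2$,
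see also \cite{KK} for a two-term expansion for sheared geodesic rays,
and \cite{DKMS} for large deviations.

\medskip
The proofs use harmonic analysis instead of entropy. The part of an orbit
that meets the support of $f$ is parametrised by the integral points $y$
of a simplex of size about $\log_{q_v}|s|$. We compute the mean of $f$
over $\Lambda_{(s,\dots,s)}$ at each $y$ separately, uniformly up to the
boundary of the simplex (Theorem \ref{theo:slice}).

The first step (Section \ref{sec:fourier}) is a square-root bound for all
the Fourier coefficients of $f$ along a translated closed horosphere,
however unevenly it is expanded. We work inside the subgroup
$\SL_2(K_v)\ltimes M_{n-2,2}(K_v)$ attached to the most expanded
direction. The base is handled by Drinfeld's theorem and the fibres by an
elementary count, so that only automorphic forms on $\GL_2$ are needed.
Fourier expansion along such fibres is an idea of Str\"ombergsson
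\cite{Str}, used for rational points on horospheres in \cite{LM,ELS}.

The second step (Section \ref{sec:compare}) compares the homogeneous
measures attached to the faces of the simplex, which produce the lower
order terms of $P_f$. The third step (Section \ref{sec:expansion})
combines these estimates with the symmetry of the family under
permutations of the coordinates, observed in \cite[\S2]{DS2} and
\cite[\S4.4]{DPS}. In the last step (Section \ref{sec:sharp}), we show
that the midpoints of the edges of the simplex contribute Hecke
eigenvalues of cusp forms on $\GL_2$, with weight $|s|^{-1/2}$. This is
why the optimal exponent does not depend on $n$.

\section{Background material}

We now write $R$, $\OO$, $\pi$ for $R_v$, $\OO_v$, $\pi_v$. Implied
constants may depend on $K$, $v$, $n$ and on a number
$\epsilon\in\,]0,\frac12[\,$. We set $\theta=\frac12-\epsilon$. Integrals
over compact groups are taken for the Haar probability measure.

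\subsection{Ideals and additive characters}

See \cite{Ros} for the basic facts on function fields. Let $\Nm\fa$ be
the norm of a fractional ideal $\fa$ of $R$, so that $\Nm(bR)=|b|$.
Distinct elements of $\fa$ are at distance at least $\Nm\fa$. By
comparing volumes, a ball of radius $Y$ contains $O(1+Y/\Nm\fa)$ elements
of $\fa$, and for every $Y>0$,
\begin{equation}\label{eq:count}
\card\{b\in\fa:0<|b|\leq Y\}\ll Y/\Nm\fa\,.
\end{equation}
The number $\tau(\fa)$ of divisors of an integral ideal $\fa$ is
$O((\Nm\fa)^\epsilon)$, and $\card(R/sR)^\times\geq|s|/\tau(sR)$.

Let $\mathbb A$ be the ad\`ele ring of $K$. We fix a character of
$\mathbb A/K$ whose restriction $\psi$ to $K_v$ is trivial on $\OO$ but
not on $\pi^{-1}\OO$. By the self-duality of $\mathbb A$ and strong
approximation, $\fd=\{m\in K_v:\psi(mR)=1\}$ is a fractional ideal of
$R$. The characters of $K_v/R$ are the maps $t\mapsto\psi(mt)$ with
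$m\in\fd$. Such a character is trivial on a fractional ideal $\fa$ if
and only if $m\fa\subset\fd$.

\subsection{Homogeneous measures on the space of lattices}

We use the maximum norm $\|\cdot\|$ on vectors, matrices and exterior
powers. For $x\in\X_1$, let $\sys(x)$ be the smallest norm of a nonzero
vector of $x$. By Mahler's criterion, a subset of $\X_1$ is relatively
compact if and only if $\sys$ has a positive lower bound on it. For
$k\in\ZZ^n$, let $\exp(k)=\diag(\pi^{-k_1},\dots,\pi^{-k_n})$. Then
$A_1=A_1(\OO)\times\exp(\ZZ_0^n)$, where $\ZZ_0^n$ consists of the
elements of $\ZZ^n$ with sum $0$.

For $\ell\geq1$, let $\KK_\ell$ be the group of matrices in $\GL_r(\OO)$
congruent to the identity modulo $\pi^\ell$, the size $r$ being clear
from the context. A function has \emph{level $\ell$} if it is
$\KK_\ell$-invariant. Permutations of the coordinates preserve the level.
In statements about functions of level $\ell$, the notation $O^*(B)$
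stands for $O(q_v^{\,C\ell}B)$, where $C$ depends only on $n$.

For $I\subsetneq\ib{1,n}$, let $H_I$ be the subgroup of $\SL_n(K_v)$
fixing the canonical basis vectors $e_i$ for $i\in I$. It is a semidirect
product of $\SL_{n-|I|}(K_v)$ and a vector group, it is normalised by
$A_1$, and $H_I\cap\SL_n(R)$ is a lattice in it. The orbit $H_IR^n$ is
hence closed and carries a unique $H_I$-invariant probability measure
$\mm_I$. Let $f$ be a bounded continuous function on $\X_1$, and $y$ a
family of integers whose index set contains $I$. We define
\[
\Sigma_Iy=\sum_{i\in I}y_i\qquad\text{and}\qquad
h_I(y)=\int f(\exp(k)x)\,d\mm_I(x)\,,
\]
where $k\in\ZZ_0^n$ satisfies $k_i=y_i$ for $i\in I$. Two choices of
$\exp(k)$ differ by an element of $H_I$, hence give the same value. If
$f$ is $A_1(\OO)$-invariant, its mean on every $\SL_n(K_v)$-orbit is
$\mm(f)$, since $G_1=A_1(\OO)\SL_n(K_v)$. In particular
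$h_\emptyset=\mm(f)$ in this case.

\subsection{Hecke operators in rank two}

Let $\LL$ be the space of all discrete cocompact $R$-submodules of
$K_v^{\,2}$, free or not, modulo the homotheties by $\pi^\ZZ$. With
$\widehat R$ the profinite completion of $R$, and $\pi$ seen as a scalar
matrix at the place $v$, we have
\[
\LL=\GL_2(\widehat R)\backslash\GL_2(\mathbb A)/\pi^\ZZ\GL_2(K)\,.
\]
The Haar measure gives a finite $\GL_2(K_v)$-invariant measure on $\LL$.
Let $L^2_0(\LL)$ be the orthogonal complement of the
$\SL_2(K_v)$-invariant functions. For a nonzero ideal $\fm$ of $R$, let
$T_\fm\phi(L)=\sum_M\phi(M)$, where $M$ ranges over the submodules of $L$
with index ideal $\fm$. The operator $T_\fm$ commutes with $\GL_2(K_v)$
and preserves $L_0^2(\LL)$. We will use the following form of the
Ramanujan--Petersson conjecture.

\begin{theo}[Drinfeld]\label{theo:drinfeld}
The norm of $T_\fm$ on $L_0^2(\LL)$ is at most $\tau(\fm)(\Nm\fm)^{1/2}$.
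If $\phi,\phi'\in L_0^2(\LL)$ have level $\ell$ and
$g=\diag(\alpha,\beta)$, then
\[
\langle\phi\circ g,\phi'\rangle=
O^*\big(|\beta/\alpha|^{-\theta}\,\|\phi\|_2\,\|\phi'\|_2\big)\,.
\]
\end{theo}

Indeed, apart from the characters of the determinant, the automorphic
spectrum of $\GL_2$ consists of unitary principal series and of cuspidal
representations \cite{MW}. The latter are tempered at every place by
\cite{Dri}, see also \cite[Th\'eo.~VI.10]{Laf}. This gives the first
bound. The second one is the bound of \cite{CHH} for the coefficients of
a tempered representation, the index of $\KK_\ell$ in $\GL_2(\OO)$ being
at most $q_v^{4\ell}$.

\section{Fourier coefficients along closed horospheres}
\label{sec:fourier}

\subsection{The rank two case}

Let $\fn_t=\big(\begin{smallmatrix}1&0\\t&1\end{smallmatrix}\big)$. The
next lemma combines Margulis's thickening argument (see \cite{KM}) with
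the classical action of Hecke operators on Fourier coefficients. See
\cite[\S3]{KK} for a real analogue.

\begin{lemm}\label{lem:ranktwo}
Let $\phi\in L_0^2(\LL)$ have level $\ell$. Let $g=\diag(\alpha,\beta)$
with $X=|\beta/\alpha|\geq1$, and let $m\in\fd$ with $|m|\leq q_v^\ell X$.
Then
\[
\int_{K_v/R}\phi(g\,\fn_tR^2)\,\psi(-mt)\,dt=O^*(X^{-\theta}\|\phi\|_2)\,.
\]
\end{lemm}

\begin{proof}
Let $(\fb,\chi)$ be either $(R,1)$ or $(\fd,\psi)$. We first prove,
assuming only $X\geq q_v^{-\ell}$, that
\begin{equation}\label{eq:thick}
\int_{K_v/\fb}\phi\big(g\,\fn_t(R\oplus\fb)\big)\,\chi(-t)\,dt
=O^*(X^{-\theta}\|\phi\|_2)\,.
\end{equation}
Every element of $\KK_{2\ell}$ is a product $b\,\fn_h$ with
$b\in\KK_{2\ell}$ upper triangular and $h\in\OO$. We have
$gbg^{-1}\in\KK_\ell$ and $\chi(h)=1$. Hence the integral does not change
when $\phi\circ g$ is replaced by its $\KK_{2\ell}$-average $\phi'$.
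Since $\|\phi'\|_2^2=\langle\phi\circ g,\phi'\rangle$, Theorem
\ref{theo:drinfeld} gives $\|\phi'\|_2=O^*(X^{-\theta}\|\phi\|_2)$. The
points $\fn_t(R\oplus\fb)$ lie in a fixed compact set, in which the
$\KK_{2\ell}$-orbits have measure $\gg q_v^{-8\ell}$. Thus
$\phi'=O^*(\|\phi'\|_2)$ on this set. This proves \eqref{eq:thick}, and
the lemma when $m=0$.

Assume that $m\neq0$, and let $\fm=m\fd^{-1}\subset R$. The submodules of
$L_t=\fn_t(R\oplus\fm^{-1})$ with index $\fm$ are the modules
$\fn_{t+h}(\fa\oplus\fa^{-1})$, where $\fa\mid\fm$ and
$h\in\fa^{-1}\fm^{-1}/\fa^{-2}$. The contribution of a given $\fa$ to
$T_\fm\phi(gL_t)$ is an $\fa^{-1}\fm^{-1}$-periodic function of $t$. It
is hence orthogonal to $\psi(mt)$ unless $\fa=R$. Therefore the integral
in the statement is equal to
\[
\frac1{\Nm\fm}\int_{K_v/\fm^{-1}}T_\fm\phi(gL_t)\,\psi(-mt)\,dt\,.
\]
Now $L_t=\diag(1,m^{-1})\,\fn_{mt}(R\oplus\fd)$. We apply
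\eqref{eq:thick} to $T_\fm\phi$ and $g\diag(1,m^{-1})$. By Theorem
\ref{theo:drinfeld}, we obtain
$O^*\big(\tau(\fm)(\Nm\fm)^{-1/2}(X/|m|)^{-\theta}\|\phi\|_2\big)$. The
result follows since $\Nm\fm\asymp|m|$.
\end{proof}

\subsection{The general case}

Let $f:\X_1\to\CC$ have level $\ell$ and satisfy $|f|\leq1$. We make no
assumption on its support. For $k\in\ZZ_0^n$ and
$m=(m_2,\dots,m_n)\in\fd^{n-1}$, let
\[
c_k(m)=\int_{(K_v/R)^{n-1}}f(\exp(k)\,\fu_\bt R^n)\,\psi(-m\cdot\bt)\,d\bt\,.
\]
The value $f(\exp(k)\fu_\bt R^n)$ depends on $t_i$ only modulo
$\pi^{\ell+k_i-k_1}\OO$. Hence
\begin{equation}\label{eq:support}
c_k(m)=0\quad\text{unless}\quad|m_i|\leq q_v^{\,\ell+k_i-k_1}
\text{ for every }i\in\ib{2,n}\,.
\end{equation}

\begin{prop}\label{prop:fourier}
Assume that $k_2\geq k_i-1$ for every $i\in\ib{3,n}$, and let
$X=q_v^{\,k_2-k_1}$. Then
\[
c_k(0)=h_{\ib{3,n}}(k)+O^*(X^{-\theta})\,,\qquad
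c_k(m)=O^*(X^{-\theta})\quad\text{if }m\neq0\,.
\]
\end{prop}

\begin{proof}
We may assume that $X\geq1$ and, by \eqref{eq:support}, that
$\|m\|\leq q_v^{\ell+1}X$. Write $m=(m_2,m')$ and $\exp(k)=\diag(g_0,D)$
with $g_0$ of size $2$. For $g\in\GL_2(K_v)$ with $|\det g|=|\det g_0|$
and for $\xi\in M_{2,n-2}(\fd)$, with rows $\xi_1,\xi_2$, let
\[
\widehat f(g,\xi)=\int_{M_{n-2,2}(K_v/R)}
f\Big(\begin{pmatrix}g&0\\Dw&D\end{pmatrix}R^n\Big)\,
\psi(-\operatorname{tr}w\xi)\,dw\,.
\]
Let $\kappa\in\KK_\ell$ and $\gamma\in\GL_2(R)$. The change of variable
$w\mapsto w\gamma$ and Parseval's formula give
\begin{equation}\label{eq:fhat}
\widehat f(\kappa g\gamma^{-1},\gamma\xi)=\widehat f(g,\xi)
\qquad\text{and}\qquad\sum_\xi|\widehat f(g,\xi)|^2\leq1\,.
\end{equation}
The matrix $\exp(k)\fu_\bt$ corresponds to $g=g_0\fn_{t_2}$ and to the
matrix $w$ with columns $(t_3,\dots,t_n)$ and $0$. By Fourier inversion,
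\begin{equation}\label{eq:inversion}
c_k(m)=\int_{K_v/R}\;\sum_{\xi\,:\,\xi_1=m'}
\widehat f(g_0\fn_t,\xi)\,\psi(-m_2t)\,dt\,.
\end{equation}

\emph{The term $\xi=0$.} It occurs only when $m'=0$. Set
$\phi(gR^2)=\widehat f(g,0)$ when $|\det g|=|\det g_0|$, and $\phi=0$ on
the rest of $\LL$. This function is well defined, has level $\ell$ and is
bounded by $1$. Its projection on the $\SL_2(K_v)$-invariant functions is
obtained by averaging on the $\SL_2(K_v)$-orbits. At every point
$g_0\fn_tR^2$, this projection takes the value $h_{\ib{3,n}}(k)$. Lemma
\ref{lem:ranktwo} applies to the projection of $\phi$ on $L_0^2(\LL)$.
Hence, up to $O^*(X^{-\theta})$, the term $\xi=0$ contributes
$h_{\ib{3,n}}(k)$ if $m=0$, and $0$ otherwise.

\emph{The terms $\xi\neq0$.} For $i\geq3$ and $|h|\leq q_v^{-\ell}$, the
function $f$ is invariant under adding $h$ times the second row to the
$i$-th row. When $g=g_0\fn_t$, this adds $h\pi^{k_i-k_2}(t,1)$ to the
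corresponding row of $w$. Since $k_i-k_2\leq1$, only the elements of
\[
\Xi(t)=\big\{\xi\neq0:\;\xi_1=m',\;\|tm'+\xi_2\|\leq q_v^{\ell+1}\big\}
\]
contribute to \eqref{eq:inversion}. We have $\card\Xi(t)=O^*(1)$. Let $F$
be a bounded fundamental domain for $R$ in $K_v$. It remains to bound
\[
E=\int_F\sum_{\xi\in\Xi(t)}|\widehat f(g_0\fn_t,\xi)|\,dt\,.
\]

Let $S=g_0\SL_2(K_v)$ and $\Gamma=\SL_2(R)$, the Haar measure being
normalised by $\vol(S/\Gamma)=1$. Let $\KK=\KK_\ell\cap\SL_2(K_v)$ and
\[
\Theta(g,\xi)=\frac1{\vol\KK}\int_F\mathbf 1_{\Xi(t)}(\xi)\,
\mathbf 1_{\KK g_0\fn_t}(g)\,dt\,.
\]
By the first formula in \eqref{eq:fhat}, we have
\[
E=\sum_\xi\int_S|\widehat f(g,\xi)|\,\Theta(g,\xi)\,dg
=\int_{S/\Gamma}\sum_\xi|\widehat f(g,\xi)|
\sum_{\gamma\in\Gamma}\Theta(g\gamma^{-1},\gamma\xi)\,dg\,.
\]
We apply the Cauchy--Schwarz inequality and the second formula in
\eqref{eq:fhat}, and then unfold:
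\begin{align*}
E^2&\leq\sum_{\gamma,\,\xi}\int_S\Theta(g,\xi)\,
\Theta(g\gamma^{-1},\gamma\xi)\,dg\\
&=\frac1{\vol\KK}\sum_\gamma\int_F\int_F
\card\{\xi\in\Xi(t):\gamma\xi\in\Xi(t')\}\;
\mathbf 1_\KK(g_0\fn_{t'}\gamma\fn_{-t}g_0^{-1})\,dt\,dt'\,.
\end{align*}
For $\gamma=\big(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\big)$, the
integrand vanishes unless
\[
|b|\leq X,\qquad|a-bt|=1,\qquad
\Big|t'+\frac{c-dt}{a-bt}\Big|\leq\frac1X\,.
\]
The elements of $\Gamma$ with the same first row as $\gamma$ are the
$\fn_h\gamma$ with $h\in R$, and they translate the last ball by the
elements of $R$. Summing over them and integrating over $t'\in F$ thus
gives a factor $O(1/X)$. Besides, $\gamma\xi\in\Xi(t')$ implies
\begin{equation}\label{eq:line}
(a-1)m'+b\,\xi_2=0\,.
\end{equation}
Hence $E^2=O^*(Z/X)$, where
\[
Z=\sum_{a,b\in R,\;|b|\leq X}\;\int_{\{t\in F\,:\,|a-bt|=1\}}
\card\{\xi\in\Xi(t)\text{ satisfying \eqref{eq:line}}\}\,dt\,.
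\]

When $b=0$, we have $a\in\FF_q^\times$, and these terms contribute
$O^*(1)$. Assume that $b\neq0$. Then \eqref{eq:line} determines $\xi_2$.
Since $\xi\neq0$, it has no solution unless $m'\neq0$. Fix a nonzero
coordinate $m_i$ of $m'$ and let $\fm=m_i\fd^{-1}$. Equation
\eqref{eq:line} gives $(a-1)\fm\subset bR$, which leaves $\Nm(\fm+bR)$
classes for $a$ modulo $b$. As $a$ ranges over one class, the sets
$\{t\in F:|t-a/b|\leq1/|b|\}$ have total measure $O(1/|b|)$. By
\eqref{eq:count}, these terms contribute
\[
\ll\sum_{0<|b|\leq X}\frac{\Nm(\fm+bR)}{|b|}
\leq\sum_{\fe\,\mid\,\fm}\Nm\fe\sum_{b\in\fe,\;0<|b|\leq X}\frac1{|b|}
\ll\tau(\fm)(1+\log X)\,.
\]
As $\Nm\fm\ll q_v^\ell X$, we have $Z=O^*(X^{2\epsilon})$. Therefore
$E=O^*(X^{-\theta})$.
\end{proof}

\section{A comparison of the homogeneous measures}
\label{sec:compare}

We still consider a function $f$ of level $\ell$ with $|f|\leq1$.

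\begin{prop}\label{prop:compare}
Let $J\subset\ib{1,n}$ with $|J|\leq n-2$, and let $i\notin J$. If
$y_i\geq y_j-1$ for every $j\in J$, then
\[
h_{J\cup\{i\}}(y)-h_J(y)=
O^*\big(q_v^{-\theta(\Sigma_Jy+(n-|J|)y_i)}\big)\,.
\]
\end{prop}

\begin{proof}
We use a decreasing induction on $|J|$. If $|J|=n-2$, we permute the
coordinates so that $J=\ib{3,n}$ and $i=2$. With
$k=(-y_2-\dots-y_n,y_2,\dots,y_n)$, we have $h_{J\cup\{i\}}(y)=c_k(0)$
and $k_2-k_1=\Sigma_Jy+2y_2$. Proposition \ref{prop:fourier} gives the
result.

Assume that $|J|\leq n-3$. Fix $(y_j)_{j\in J}$ and an index
$i'\notin J\cup\{i\}$. Let $a(z)$, $a'(z')$ and $b(z,z')$ be the values
of $h_{J\cup\{i\}}$, $h_{J\cup\{i'\}}$ and $h_{J\cup\{i,i'\}}$ when
$y_i=z$ and $y_{i'}=z'$. If $z\geq y_j-1$ for all $j\in J$, the induction
hypothesis applies to any two consecutive terms of the list
\[
a(z),\quad b(z,z),\quad a'(z),\quad b(z+1,z),\quad a(z+1)\,.
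\]
It shows that they differ by
$O^*(q_v^{-\theta(\Sigma_Jy+(n-|J|)z)})$. Hence $a(z)$ and $a'(z)$
converge at this rate, as $z\to+\infty$, to a common limit $\nu(f)$.

It remains to prove that $\nu(f)=h_J(y)$. The convergence is uniform over
the characteristic functions of the sets $\{\sys<\delta\}$, which have
level $1$. So no mass escapes, and $\nu$ is a probability measure. It is
carried by the closed $H_J$-orbit that defines $h_J(y)$. Being a limit of
$H_{J\cup\{i\}}$-invariant measures, it is invariant under
$H_{J\cup\{i\}}$, and likewise under $H_{J\cup\{i'\}}$. The group $H_J$
is generated by the elementary matrices that it contains. Each of them
moves only one basis vector, hence belongs to one of these two subgroups.
Thus $\nu$ is $H_J$-invariant, which concludes the proof.
\end{proof}

For $I\subsetneq\ib{1,n}$, let
\[
\eta_I(y)=\sum_{J\subset I}(-1)^{|I|-|J|}h_J(y)\,,\qquad
\text{so that}\qquad h_I(y)=\sum_{J\subset I}\eta_J(y)\,.
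\]
If $I\neq\emptyset$, choose $i\in I$ with $y_i$ maximal, and pair each
$J\subset I\smallsetminus\{i\}$ with $J\cup\{i\}$. Since
$\Sigma_Jy+(n-|J|)y_i\geq\Sigma_Iy+(n-|I|)y_i$, Proposition
\ref{prop:compare} gives
\begin{equation}\label{eq:eta}
\eta_I(y)=O^*\big(q_v^{-\theta(\Sigma_Iy+(n-|I|)\max_{i\in I}y_i)}\big)\,.
\end{equation}

\section{The asymptotic expansion}
\label{sec:expansion}

Let $f$ be a test function. Since $\mu_\bs$ and $\mm$ are
$A_1(\OO)$-invariant, we may assume in this section that $f$ is
$A_1(\OO)$-invariant and that $|f|\leq1$. We choose $\ell$ such that $f$
has level $\ell$ and vanishes where $\sys<q_v^{-\ell}$.

\subsection{Slices of the divergent orbits}

Let $s_2\mid\dots\mid s_n$, and set $s_1=s_n$ and
$\sigma=\log_{q_v}|s_n|$. For $r\in\prod_{i=1}^n(R/s_iR)^\times$, let
\[
L_r=R^n+R\,\Big(\frac{r_1}{s_1},\dots,\frac{r_n}{s_n}\Big)\,.
\]
For $y\in\ZZ^n$ with sum $\sigma$, let $F_\bs(y)$ be the mean of
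$f(\exp(y)L_r)$ over all $r$. Multiplying $r$ by an element prime to
$s_n$ does not change $L_r$. Hence, for any given $j$, the mean may be
restricted to the $r$ with $r_j=1$. When $r_1=1$, we have
$\diag(s_1,1,\dots,1)L_r=\fu_\bt R^n$ with $\bt=(r_i/s_i)_{i\geq2}$.
Since $s_1\pi^\sigma\in\OO^\times$, this gives
\begin{equation}\label{eq:Fs}
F_\bs(y)=\frac1{\card\Lambda_\bs}\sum_{\bt\in\Lambda_\bs}
f(\exp(k)\fu_\bt R^n)\,,\qquad k=(y_1-\sigma,y_2,\dots,y_n)\,.
\end{equation}
The lattice $\exp(y)L_r$ contains the vectors $\pi^{-y_i}e_i$, of norm
$q_v^{y_i}$. Therefore
\begin{equation}\label{eq:sumslices}
\mu_\bs(f)=\sum_{y\in\Delta}F_\bs(y)\,,\quad\text{where}\quad
\Delta=\Big\{y\in\ZZ^n:\sum_iy_i=\sigma,\;\min_iy_i\geq-\ell\Big\}\,.
\end{equation}

\begin{lemm}\label{lem:ramanujan}
Let $d\mid s$ be nonzero elements of $R$. Let $\mathscr R$ be a fibre of
the map $(R/sR)^\times\to(R/dR)^\times$, and let $\rho(m)$ be the mean of
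$\psi(mr/s)$ over $r\in\mathscr R$. For every $Y>0$,
\[
\sum_{m\in\fd,\;0<|m|\leq Y}|\rho(m)|\ll|d|\,|s|^{\epsilon-1}\,Y\,.
\]
\end{lemm}

\begin{proof}
We remove the coprimality condition by M\"obius inversion. The sum of
$\psi(mr/s)$ over $\mathscr R$ becomes a signed sum of at most $\tau(sR)$
sums, in each of which $r/s$ ranges over a coset of $\fe^{-1}/R$ for some
ideal $\fe$. Such a sum has modulus $\Nm\fe$ if $m\in\fe\fd$, and
vanishes otherwise. By \eqref{eq:count}, its moduli add up to $O(Y)$ over
$0<|m|\leq Y$. Finally, $\card\mathscr R\geq|s|/(|d|\,\tau(sR))$.
\end{proof}

The next result needs no averaging over the noncompact part of $A_1$. We
write $F_s=F_{(s,\dots,s)}$.

\begin{theo}\label{theo:slice}
For every nonzero $s\in R$ and every $y\in\ZZ^n$ with sum
$\sigma=\log_{q_v}|s|$,
\[
F_s(y)=\sum_{I\subsetneq\ib{1,n}}\eta_I(y)+
O^*\big(|s|^{-\frac12+\epsilon}\big)\,.
\]
\end{theo}

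\begin{proof}
The statement is symmetric in the coordinates, so we may assume that
$y_1\geq\dots\geq y_n$. With $k$ as in \eqref{eq:Fs}, we then have
$X=q_v^{k_2-k_1}\leq|s|$. Let $\rho$ be as in Lemma \ref{lem:ramanujan}
with $d=1$. By \eqref{eq:Fs} and \eqref{eq:support},
\[
F_s(y)=\sum_{\|m\|\leq q_v^\ell X}c_k(m)\prod_{i=2}^n\rho(m_i)\,.
\]
By Proposition \ref{prop:fourier} and Lemma \ref{lem:ramanujan}, the
terms $m\neq0$ contribute at most
\begin{equation}\label{eq:nonzero}
O^*(X^{-\theta})\Big(\big(1+O^*(|s|^{\epsilon-1}X)\big)^{n-1}-1\Big)
=O^*\big(|s|^{(n-1)\epsilon-1}X^{1-\theta}\big)
=O^*\big(|s|^{-\frac12+n\epsilon}\big)\,.
\end{equation}
The term $m=0$ is $h_{\ib{2,n}}(y)=\sum_{I\not\ni1}\eta_I(y)$. If
$1\in I$, then $\Sigma_Iy+(n-|I|)y_1\geq\sigma$, hence
$\eta_I(y)=O^*(|s|^{-\theta})$ by \eqref{eq:eta}. We conclude by
replacing $\epsilon$ with $\epsilon/n$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}

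With $d_I=n-|I|$, and binomial coefficients seen as polynomials in their
upper entry, let
\begin{equation}\label{eq:Pf}
P_f(T)=\sum_{I\subsetneq\ib{1,n}}\;\sum_{y\in\ZZ^I,\;y_i\geq-\ell}
\eta_I(y)\binom{T-\Sigma_Iy+d_I(\ell+1)-1}{d_I-1}\,.
\end{equation}
By \eqref{eq:eta}, these series converge absolutely, coefficient by
coefficient. The degree of $P_f$ is at most $n-1$. Only $I=\emptyset$
contributes to the coefficient of $T^{n-1}$, which is $\mm(f)/(n-1)!$.

Since $\card\Delta\leq(\sigma+n\ell+1)^{n-1}$, Equation
\eqref{eq:sumslices} and Theorem \ref{theo:slice} give
\[
\mu_s(f)=\sum_{I\subsetneq\ib{1,n}}\;\sum_{y\in\Delta}\eta_I(y)
+O^*\big(|s|^{-\frac12+2\epsilon}\big)\,.
\]
Let $(y_i)_{i\in I}$ have entries at least $-\ell$ and sum $j$. If
$j\leq\sigma$, the number of its extensions to an element of $\Delta$ is
the binomial coefficient in \eqref{eq:Pf} at $T=\sigma$. If $j>\sigma$,
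both these numbers are $O((j+\ell)^n)$, there are $O((j+\ell)^n)$ such
families, and $\eta_I(y)=O^*(q_v^{-\theta j})$ by \eqref{eq:eta}. Summing
over $j>\sigma$, we obtain
\[
\mu_s(f)=P_f(\sigma)+O^*\big(|s|^{-\frac12+2\epsilon}\big)\,.
\]
As $\sigma$ is unbounded, this formula determines $P_f$. \qed

\subsection{Proof of Theorem \ref{theo:types}}

Here implied constants may depend on $f$, and $C$ denotes constants
depending only on $n$. Let $s_-=s_2$, $s_+=s_n$ and
$Q=|s_+/s_-|=q_v^{\sigma_n-\sigma_2}$. We claim that for every
$y\in\Delta$,
\begin{equation}\label{eq:types}
F_\bs(y)=\mm(f)+O\big(\min\{1,\;Q^Cq_v^{-\frac14\min_iy_i}\}\big)\,.
\end{equation}

To prove this, we permute the coordinates, and $s_1,\dots,s_n$ with them,
so that $y_1\geq\dots\geq y_n$. We may assume that $y_n\geq0$. We
restrict the mean to $r_1=1$, set $\bt=(r_i/s_i)_{i\geq2}$, and fix the
class of each $r_i$ modulo $s_i/s_-$. It is enough to prove the estimate
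for each of the resulting partial means. The lattice
$M=R^{n-1}+R\,s_1\bt$ is now fixed.

The coordinates of $s_1\bt$ have principal annihilators $d_iR$ in $K/R$,
and these are totally ordered by inclusion. Consider the vectors of $M$
whose coordinates of index less than $i$ vanish. Their $i$-th coordinates
form the ideal $R+(d/d_i)R$, where $dR=\bigcap_{2\leq j<i}d_jR$. This
ideal is principal, with a generator of absolute value at most $1$.
Choosing such generators and reducing the later coordinates modulo $R$,
we obtain a lower triangular matrix $g$ with $M=gR^{n-1}$ and
$\|g\|\ll1$. We have $|\det g|=|s_1/s_+|\geq1/Q$, hence
$\|g^{-1}\|\ll Q$. The entries of $g^{-1}$ are in $R$. With $k$ as in
\eqref{eq:Fs},
\[
\exp(y)L_r=g'\exp(k)\,\fu_{g^{-1}\bt}R^n\,,\quad\text{where}\quad
g'=\exp(y)\diag(s_1^{-1},g)\exp(-k)\in G_1\,.
\]
Since $g$ is lower triangular and $y$ is nonincreasing, both $g'$ and its
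inverse have norm $O(Q)$. Thus $f\circ g'$ has level
$\ell+2\log_{q_v}Q+O(1)$. Its mean on $\SL_n(K_v)R^n$ is $\mm(f)$.

We expand $\bt\mapsto f(g'\exp(k)\fu_{g^{-1}\bt}R^n)$ in a Fourier series
on $(K_v/R)^{n-1}$. Its coefficients are the numbers $c_k(m)$ attached to
$f\circ g'$, at the frequencies ${}^tg^{-1}m$. Those that occur have norm
$O(Q^CX)$, where $X=q_v^{k_2-k_1}\leq|s_+|$. We argue as in
\eqref{eq:nonzero}, using Lemma \ref{lem:ramanujan} with
$(s,d)=(s_i,s_i/s_-)$. The nonzero frequencies contribute
$O(Q^C|s_+|^{-1/4})$ to the partial mean. By \eqref{eq:eta}, the constant
term is $\mm(f)+O(Q^Cq_v^{-y_n/4})$. Since $y_n\leq\sigma$, this proves
\eqref{eq:types}.

The set $\Delta$ has $\sigma^{n-1}/(n-1)!+O(\sigma^{n-2})$ elements, and
$O(\sigma^{n-2})$ of them have a given minimum. Summing \eqref{eq:types}
over $\Delta$ proves the formula of the theorem. Convergence follows when
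$\sigma_2/\sigma_n\to1$, by the density of test functions.

Conversely, with the original numbering, the dual lattice of
$\exp(y)L_r$ contains the linear form $x\mapsto\pi^{y_2}s_2x_2$, of norm
$q_v^{\sigma_2-y_2}$. By Mahler's criterion, $F_\bs(y)=0$ unless
$y_2\leq\sigma_2+O(1)$. If $\sigma_2/\sigma_n\to\alpha<1$ along a
subsequence, every limit measure along it hence has total mass at most
$1-(1-\alpha)^{n-1}<1$. \qed

\section{Optimality of the error terms}
\label{sec:sharp}

\subsection{The second coefficient}

For an $A_1(\OO)$-invariant test function $f$, only the sets $I$ with
$|I|\leq1$ contribute to the coefficient of $T^{n-2}$ in \eqref{eq:Pf}.
This coefficient is
\[
\frac1{(n-2)!}\Big(\frac n2\,\mm(f)+\sum_{i=1}^n\sum_{z<0}h_{\{i\}}(z)
+\sum_{i=1}^n\sum_{z\geq0}\big(h_{\{i\}}(z)-\mm(f)\big)\Big)\,.
\]
Let $f$ be the characteristic function of
$\{q_v^{-N'}\leq\sys\leq q_v^{-N}\}$, where $N\geq1$. It has level $1$.
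The lattices that define $h_{\{1\}}(-N)$ have systole at most
$q_v^{-N}$, so we can choose $N'$ such that $h_{\{1\}}(-N)\geq\frac12$.
The first double sum is then at least $\frac12$. By Proposition
\ref{prop:compare}, each term of the second one is at least
$-\min\{\mm(f),c\,q_v^{-z/2}\}$, where $c$ does not depend on $N$ and
$N'$. Since $\mm(f)\to0$ as $N\to+\infty$, the coefficient is positive
for $N$ large. This proves Theorem \ref{theo:sharp}~(1).

\subsection{A cusp form with a nonzero diagonal period}

We use two standard facts. First, the cusp forms on $\LL$ of a given
level have compact support and form a finite dimensional space
\cite{Har}. Second (see \cite[App.~B]{Laf}), let $\Pi,\Pi'$ be unitary
cuspidal representations of $\GL_r(\mathbb A)$ and
$\GL_{r'}(\mathbb A)$. Then $L(z,\Pi\times\Pi')$ is a rational function
of $q^{-z}$ without zeros in the half-plane $\operatorname{Re}z\geq1$.
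Its poles in this half-plane lie on the line $\operatorname{Re}z=1$.
There is none if $r\neq r'$, and there is one at $z=1$ if $\Pi'$ is the
contragredient of $\Pi$.

\begin{lemm}\label{lem:cusp}
There exists a locally constant function $\phi$ on $\LL$ with compact
support, invariant under the diagonal matrices with entries in
$\OO^\times$, with the following properties.
\begin{enumerate}
\item[(1)] The period $\wp=\sum_{j\in\ZZ}\phi(\diag(\pi^j,\pi^{-j})R^2)$
is nonzero.
\item[(2)] For every prime ideal $\fp$, we have
$T_\fp\phi=(\Nm\fp)^{1/2}\lambda(\fp)\,\phi$ for some
$\lambda(\fp)\in\CC$.
\item[(3)] For infinitely many even integers $\sigma$, there exist prime
elements $p,p'\in R$ with $|p|=|p'|=q_v^\sigma$ and
$|\lambda(pR)-\lambda(p'R)|\gg1$.
\end{enumerate}
\end{lemm}

\begin{proof}
The formula $\Phi(\kappa)=\psi(\pi^{-4}(\kappa_{12}+\pi\kappa_{21}))$
defines a character of $\KK_2\subset\GL_2(\OO)$, trivial on $\KK_4$.
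Since $\KK_2\cap\GL_2(R)$ is trivial, we can define $\phi_0$ by
$\phi_0(\kappa R^2)=\Phi(\kappa)$ for $\kappa\in\KK_2$, and $\phi_0=0$
elsewhere.

Every conjugate of $\{\fn_t:t\in K_v\}$ has the form $I_2+K_vE$, with
$E=\big(\begin{smallmatrix}-ab&a^2\\-b^2&ab\end{smallmatrix}\big)$ and
$\|(a,b)\|=1$. Since $|a^2-\pi b^2|\geq|\pi|$, the character $\Phi$ is
nontrivial on $I_2+\pi^2\OO E$. The integral of $\phi_0$ over every
compact orbit of $I_2+K_vE$ hence vanishes, and $\phi_0$ is a cusp form.

Assume that $gR^2=\kappa R^2$, with $g$ diagonal, $|\det g|=1$ and
$\kappa\in\KK_2$. The columns of $\kappa^{-1}g\in\GL_2(R)$ have norm at
least $1$, so both diagonal entries of $g$ are in $\OO^\times$. Then
$\kappa^{-1}g$ has entries in $R\cap\OO=\FF_q$ and is diagonal modulo
$\pi$. Hence $\kappa$ is diagonal and $\Phi(\kappa)=1$. The integral of
$\phi_0(gR^2)$ over the diagonal matrices $g$ with $|\det g|=1$ is
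therefore positive.

This integral is thus nonzero for the component of $\phi_0$ in some
irreducible cuspidal representation $\Pi$. Let $\phi$ be the average of
this component under the diagonal matrices with entries in $\OO^\times$.
It satisfies (1) and (2), and $|\lambda(\fp)|\leq2$ by Theorem
\ref{theo:drinfeld}.

Let $\chi$ be a character of the class group of $R$. We take the
logarithmic derivatives of $L(z,\Pi\times\chi)$ and of
$L(z,(\Pi\otimes\chi)\times\widetilde\Pi)$. The place $v$ and the higher
powers of primes are negligible since $\Pi$ is tempered. As
$j\to+\infty$, we get
\[
\frac j{q^j}\sum_{\Nm\fp=q^j}\chi(\fp)\lambda(\fp)=o(1)\,,\qquad
\frac j{q^j}\sum_{\Nm\fp=q^j}\chi(\fp)|\lambda(\fp)|^2
=\sum_{\omega\in\Omega_\chi}\omega^j+o(1)\,.
\]
Here $\Omega_\chi$ is a finite family of complex numbers of modulus $1$,
which is nonempty for $\chi=1$. By Dirichlet's approximation theorem,
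infinitely many multiples $j$ of $2\log_qq_v$ satisfy
$\operatorname{Re}\omega^j\geq\frac12$ for all these $\omega$. For such
$j$, let $\mathscr P$ be the set of principal prime ideals of norm $q^j$.
Summing over $\chi$ gives $\sum_{\mathscr P}\lambda=o(q^j/j)$ and
$\sum_{\mathscr P}|\lambda|^2\gg q^j/j$. In particular
$\card\mathscr P\asymp q^j/j$. The variance of $\lambda$ on $\mathscr P$
is hence bounded from below, which proves (3).
\end{proof}

\subsection{Proof of Theorem \ref{theo:sharp} (2)}

Let $\phi$ be given by Lemma \ref{lem:cusp}. It is invariant under all
homotheties. We build from it a pseudo-Eisenstein series on $\X_1$.

For a discrete free $R$-module $M\subset K_v^{\,n}$ with basis
$b_1,\dots,b_i$, let $|M|=\|b_1\wedge\dots\wedge b_i\|$. Let $W$ be the
span of $e_3,\dots,e_n$, and identify $K_v^{\,2}$ with the span of
$e_1,e_2$. A \emph{flag} of a free lattice $L$ of $K_v^{\,n}$ is a chain
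$V=(V_1\subset\dots\subset V_{n-2})$ of subspaces with $\dim V_i=i$, such
that
\begin{itemize}
\item each $L_i=L\cap V_i$ is a free $R$-module of rank $i$,
\item $V_{n-2}$ is the graph of a linear map $W\to K_v^{\,2}$ of norm
less than $1$.
\end{itemize}
When $n=2$, there is one flag, with $V_0=\{0\}$. The projection
$\pr_V:K_v^{\,n}\to K_v^{\,2}$ along $V_{n-2}$ has norm $1$, and
$|\pr_VL|=|L|/|L_{n-2}|$. For every free lattice $L$, unimodular or not,
let
\[
f(L)=\sum_V\phi(\pr_VL)\,,
\]
where $V$ ranges over the flags of $L$ with $|L_i|=1$ for all
$i\in\ib{1,n-2}$. The sum is finite since the exterior powers of $L$ are
discrete.

Assume that $V$ gives a nonzero term, and let $w\in L$ be nonzero. If
$w\in L_i\smallsetminus L_{i-1}$, then $\|w\|\geq|L_i|/|L_{i-1}|=1$. If
$w\notin V_{n-2}$, then $\|w\|\geq\|\pr_Vw\|$, and $\phi$ has compact
support. Hence
\begin{equation}\label{eq:gap}
\|w\|\geq1\;\text{ if }w\in V_{n-2}\,,\qquad
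\|w\|\gg|L|^{1/2}\;\text{ otherwise}\,.
\end{equation}
In particular, the restriction of $f$ to $\X_1$ has compact support. It
is $A_1(\OO)$-invariant. If $\kappa\in\KK_\ell$, then
$\pr_{\kappa V}\circ\,\kappa=\kappa'\circ\pr_V$ for some
$\kappa'\in\KK_\ell$ of size $2$. So $f$ has the same level as $\phi$,
and it is a test function on $\X_1$.

Let $p\in R$ be a prime element with $|p|=q_v^\sigma$, where $\sigma$ is
even and large. Let $x_y=\exp(y)R^n$ for $y\in\ZZ^n$ with sum $\sigma$.
The lattices $L\supset x_y$ with $L/x_y\simeq R/pR$ correspond to the
lines of $(R/pR)^n$. The lattices $\exp(y)L_r$ correspond to the
$(|p|-1)^{n-1}$ lines contained in no coordinate hyperplane, and there
are $O(|p|^{n-2})$ other lines. By \eqref{eq:sumslices},
\begin{equation}\label{eq:hecke}
\mu_p(f)=\frac1{|p|^{n-1}}\sum_y\sum_{L\supset x_y}f(L)
+O\Big(\frac{\sigma^{n-1}}{|p|}\Big)\,,
\end{equation}
where the terms with $y\notin\Delta$ vanish.

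Write $x=x_y$. Each quotient $(L\cap V_i)/(x\cap V_i)$ is $0$ or $R/pR$,
and $pR$ is principal. Hence $L$ and $x$ have the same flags. We fix a
flag $V$, set $x_i=x\cap V_i$, and sort the lines of $p^{-1}x/x$
according to their position with respect to $V$.
\begin{itemize}
\item For $j\in\ib{1,n-2}$, there are $|p|^{j-1}$ lines in
$p^{-1}x_j/x_j$ but not in $p^{-1}x_{j-1}/x_{j-1}$. For them,
$\pr_VL=\pr_Vx$, while $|L_i|=|x_i|$ if $i<j$ and $|L_i|=|x_i|/|p|$ if
$i\geq j$. Their contribution depends on $p$ only through $|p|$.
\item For the other lines, $L_i=x_i$ for all $i$, and $\pr_VL$ runs
$|p|^{n-2}$ times through the lattices containing $\pr_Vx$ with index
$pR$. Up to the homothety by $p$, these are the submodules of $\pr_Vx$
with index $pR$. These lines contribute
$|p|^{n-2}\,T_{pR}\phi(\pr_Vx)$ if all $|x_i|$ equal $1$, and $0$
otherwise.
\end{itemize}
By Lemma \ref{lem:cusp} (2), Equation \eqref{eq:hecke} becomes
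\begin{equation}\label{eq:secondary}
\mu_p(f)=\alpha(\sigma)+\frac{\lambda(pR)}{|p|^{1/2}}\sum_yf(x_y)
+O\Big(\frac{\sigma^{n-1}}{|p|}\Big)\,,
\end{equation}
where $\alpha(\sigma)$ depends only on $\sigma$.

Let us compute the last sum. Assume that $V$ gives a nonzero term in
$f(x_y)$. We apply \eqref{eq:gap} to the vectors $\pi^{-y_i}e_i$, with
$|x_y|=q_v^\sigma$. All the $y_i$ are nonnegative, and
$y_1,y_2\geq\frac\sigma2-O(1)$ since $e_1,e_2\notin V_{n-2}$. Hence
$y_i=O(1)$ for $i\geq3$. By \eqref{eq:gap} again, $V_{n-2}=W$. The
condition $|x_y\cap W|=1$ now gives $y_3=\dots=y_n=0$. Let $B\geq1$ be
the number of flags of $R^n$ with $V_{n-2}=W$ and $|R^n\cap V_i|=1$ for
all $i$. Since $\sigma$ is even,
\[
\sum_yf(x_y)=B\sum_{y_1+y_2=\sigma}
\phi\big(\diag(\pi^{-y_1},\pi^{-y_2})R^2\big)=B\,\wp\neq0\,.
\]

For the pairs $p,p'$ of Lemma \ref{lem:cusp} (3), Equation
\eqref{eq:secondary} gives $|\mu_p(f)-\mu_{p'}(f)|\gg|p|^{-1/2}$ when
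$\sigma$ is large. Since $|p|=|p'|$, for every map $P$, one of the two
numbers $\mu_p(f)$ and $\mu_{p'}(f)$ is at distance $\gg|p|^{-1/2}$ from
$P(\sigma)$. \qed

\end{document}
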